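\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[From hat to plus by Mayer--Vietoris]{Heegaard Floer homology and embedded contact homology: from hat to plus by Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
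Colin, Ghiggini and Honda proved that $HF^+(-M)$ and $ECH(M)$ are isomorphic by first comparing the hat versions and then passing from hat to plus. We give a simpler proof of the second step. On a Heegaard diagram with $k+1$ basepoints, the cone of $U^{k+1}$ is a sum of $k+1$ subcomplexes of hat type, and there is a similar decomposition in ECH. One count of curves in a flat surface bundle matches the two decompositions, and the theorem follows from the Mayer--Vietoris sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$-manifold. Colin, Ghiggini and Honda identified the Heegaard Floer homology of $-M$ with the embedded contact homology (ECH) of $M$ in four papers \cite{CGH0,I,II,III}. The first describes $ECH(M)$ in terms of the mapping torus of an open book. The next two, which we cite in the form ``Section I.$x$'' and ``Theorem II.$x$'', give an isomorphism $\widehat{HF}(-M)\to\widehat{ECH}(M)$. The fourth starts from these results and proves the following.

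\begin{thm}\label{main}
For every such $M$ there is a quasi-isomorphism
$$\Phi^+:CF^+(-M)\to ECC(M)$$
such that $\Phi^+\circ U$ and $U\circ\Phi^+$ are chain homotopic.
\end{thm}

We give a simpler proof from the same starting point. No result of \cite{III} is used. All coefficients are in $\F=\Z/2\Z$.

The proof in \cite{III}, surveyed in \cite{Exp}, rewrites the Heegaard Floer $U$-map as a count of curves through a point, which takes a relative Gromov--Witten computation. It then builds a non-fibered symplectic cobordism with contact end $M$, controls the curves without positive ends in it, and moves the point through the cobordism. Our proof needs none of these steps. The only other proof we know combines \cite{KLT} with \cite{Ta} and goes through Seiberg--Witten theory.

\begin{rmk}
Our map $\Phi^+$ depends on algebraic choices. We do not claim that it is homotopic to the one constructed in \cite{III}.
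\end{rmk}

\subsubsection{The main idea}
For an $\F[U]$-module $\HH$, put
$$r_n(\HH)=\dim\ker U^n+\dim\operatorname{coker}U^n.$$
The hat isomorphism shows that $HF^+(-M)$ and $ECH(M)$ have the same $r_1$. This number does not determine the module, but the sequence $r_1,r_2,\dots$ does. A diagram with $k+1$ basepoints carries maps $U_0,\dots,U_k$, each of which induces $U$. Hence $r_{k+1}$ is the dimension of the homology of
$$\ker(U_0\cdots U_k)=\ker U_0+\dots+\ker U_k,$$
and every intersection of terms on the right is of hat type. So we do not need a map which commutes with $U$. We only need one which respects these subcomplexes, and positivity of intersections provides that.

Several ingredients are borrowed. The extension of the monodromy to the doubled page, and the use of sections through the boundary of the page as a barrier, come from \cite{III}. Diagrams with several basepoints are due to Ozsv\'ath and Szab\'o \cite{OS}. Chen \cite{Ch} counts multisections with boundary on disjoint circles in a closed fiber, for Hamiltonian monodromy. Our use of a foliation by holomorphic cylinders is in the spirit of \cite{HS,CGH0}, and for $k=0$ the complex $Q$ below is essentially one from \cite{CGH0}. Discarding the curves which cover all the basepoints resembles setting $UV=0$ in knot Floer homology. We have not seen the Mayer--Vietoris reduction elsewhere.

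\subsubsection{Sketch of proof}
Fix $k\geq0$.

\smallskip\noindent{\em Step 1.} Extend the monodromy over a second copy of the page by the slow flow of a Morse function whose maxima are the $k+1$ basepoints. Gradient lines give holomorphic curves which confine all the others (Section~\ref{sec: W}).

\smallskip\noindent{\em Step 2.} Count the index zero curves which miss at least one basepoint. The resulting chain map respects each $\ker U_j$ (Theorem~\ref{chain}) and reduces to the hat isomorphism on their intersection (Theorem~\ref{restriction}).

\smallskip\noindent{\em Step 3.} Deduce that the two modules have the same $r_{k+1}$ (Theorem~\ref{MV}), and let $k$ vary.

\section{The hat isomorphism}

In this section we fix notation and state what we take from \cite{CGH0,I,II}.

\subsection{Open book data}
Let $(S,\hh)$ be an open book for $M$ with connected binding and genus $g\geq2$. Let $N=S\times[0,2]/(x,2)\sim(\hh(x),0)$ and $T=\partial N$. Fix $k\geq0$ and put $d=2g+k$. By Sections I.2 and I.3 we may assume that:
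\begin{itemize}
\item $\hh$ preserves an area form $\omega$, and the induced $2$-form on $N$ is exact;
\item $\hh(y,\theta)=(y,\theta-y)$ and $\omega=dy\wedge d\theta$ on a thin collar of $\partial S=\{y=0\}$, where $y\leq0$;
\item the periodic points of period at most $d$ in $\Int S$ are hyperbolic.
\end{itemize}

The torus $T$ is a Morse--Bott family of orbits, which we treat as in \cite{CGH0,I}. Fix a generic $\theta_h\in\partial S$. An end on $T$ counts as a hyperbolic orbit $h$ if it is required to converge to the orbit through $\theta_h$, and as an elliptic orbit $e$ if it is left free. In $\R\times N$, only covers of trivial cylinders have positive ends on $T$.

A {\em generator} is a monomial in the simple orbits with no repeated hyperbolic factor. The periodic Floer complex $PFC_m(N)$ is spanned by the generators which meet a fiber $m$ times. Its differential $\partial_N$ counts holomorphic currents of ECH index $I=1$ in $\R\times N$, for a generic adapted almost complex structure $J$.

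\subsection{The map $\Phi$}
Let $\mathbf a=\{a_1,\dots,a_{2g}\}$ be a generic basis of arcs, radial in the collar, with $\partial a_i=\{x_i,x_i'\}$. The complex $\widehat{CF}(S,\mathbf a,\hh(\mathbf a))$ of Section I.4.9 is spanned by the Heegaard Floer $2g$-tuples in $\mathbf a\cap\hh(\mathbf a)$, modulo $x_i\sim x_i'$.

Let $B_+$ be $\R\times\R/2\Z$ with $(2,\infty)\times(1,2)$ removed and the corners rounded, and let $(s,t)$ be its coordinates. Let $W_+\subset\R\times N$ be the preimage of $B_+$. Counting degree $2g$ multisections of $W_+$ with $I=0$ and boundary on $\partial B_+\times\mathbf a$ defines
$$\Phi:\widehat{CF}(S,\mathbf a,\hh(\mathbf a))\to PFC_{2g}(N).$$

\begin{thm}[Colin--Ghiggini--Honda]\label{input}
There is a contact form on $N$ whose complex $ECC(N)=\bigoplus_mECC_m(N)$ has the following properties.
\begin{enumerate}
\item $ECC_m(N)=PFC_m(N)$ for $m\leq d$.
\item Let $\widehat E$ be the quotient of $ECC(N)$ by the relation $e=1$. Write $\widehat E=E\otimes\Lambda[h]$ and write its differential as $\partial_E+hU_E$. Then $H(E)$, with the action of $U_E$, is isomorphic to $ECH(M)$ as an $\F[U]$-module.
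\item The composition $\widehat\Phi$ of $\Phi$ with $PFC_{2g}(N)\to\widehat E$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

Part (1) is in Section I.3, part (2) is \cite[Theorem 1.1.1]{CGH0}, and part (3) is Theorems II.1.0.1 and II.1.0.2. The map $U_E$ is locally nilpotent, since it lowers $m$. The contact form depends on $k$, but the module $ECH(M)$ does not \cite{Ta}.

\section{The cobordism $W$}\label{sec: W}

We now close up the fibers of $W_+$ and locate the holomorphic curves which miss a basepoint.

\subsection{Construction of $W$}
Let $\Sigma=S\cup S'$ be the double of $S$ and let $\alpha_i$ be the double of $a_i$. In $\Int S'-\bigcup\alpha_i$ choose circles $c_1,\dots,c_k$ which bound disjoint disks. Join them to $\partial S-\{\theta_h\}$ by disjoint arcs which miss the $\alpha_i$; we call these arcs {\em tails}. Put
$$\ba=\{\alpha_1,\dots,\alpha_{2g},c_1,\dots,c_k\},$$
and let $\Gamma$ be the union of $\ba\cap S'$ and the tails. Then $\Int S'-\Gamma$ consists of open disks $D_0,\dots,D_k$, with $\partial D_j=c_j$ for $j\geq1$.

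Choose a Morse function $H_0$ and a metric on $S'$ which realize this cell decomposition. Near $\partial S$ we take $H_0=y$ and the metric $dy^2+d\theta^2$. The critical points are:
\begin{itemize}
\item a maximum $z_j$ with descending manifold $D_j$, for $0\leq j\leq k$;
\item a minimum $e_j$ where $c_j$ meets its tail, with $H_0(e_j)<0$;
\item saddles $x_i''$ on $\alpha_i$, $h_j$ on $c_j$, and $b_j$ on the $j$th tail, all at the same level.
\end{itemize}
The union of the descending manifolds of the saddles has closure $\Gamma$. We take the data rotationally symmetric near the extrema. Let $\NN\subset S'-\{\theta_h\}$ be a thin closed neighborhood of $\Gamma$ which the downward gradient flow carries into itself. Each component of $\NN$ meets exactly one curve of $\ba$.

Let $H$ equal $\varepsilon H_0$ plus a constant outside the collar of $\partial S$. On the collar let $H$ be a function of $y$, equal to $y^2/4$ near $y=0$, with $0<H'\leq\varepsilon$ for $y>0$. Then $H$ has the same gradient lines as $H_0$, the circle $\partial S$ is a local minimum, and $H(e_j)<0=H|_{\partial S}$. We write $\mu$ for the Morse index, with $\mu(e)=0$ and $\mu(h)=1$.

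The metric extends $\omega$ over $S'$ and defines a complex structure $\mathsf j$ there. Let $\psi_t$ be the flow of $X_H=-\mathsf j\nabla H$. Near $\partial S$ we have $\psi_2(y,\theta)=(y,\theta-y)$, so $\phi=\hh\cup\psi_2$ is a symplectomorphism of $\Sigma$. Put $\bb=\phi(\ba)$. For $\varepsilon$ small the following hold:
\begin{itemize}
\item The points of $S'$ of period at most $d$ are the critical points of $H$. Covers of degree at most $d$ of an interior critical point $p$ have Conley--Zehnder index $\mu(p)-1$.
\item $\psi_t(\Gamma)$ lies in the interior of $\NN$ in $S'$ for $0\leq t\leq2$, and $\ba\cap\bb\cap S'$ consists of the transverse intersections $x_i,x_i',x_i'',e_j,h_j$.
\end{itemize}
Thus $(\Sigma,\ba,\bb,z_0,\dots,z_k)$ is the diagram for $-M$ of Section I.4.9, with $k$ basepoints added in the standard way.

Let $Y\supset N$ be the mapping torus of $\phi$, with its closed $2$-form $\omega_Y$ and suspension vector field $R$. Define $W\subset\R\times Y$ as the preimage of $B_+$, with the Lagrangian boundary condition $L=\partial B_+\times\ba$. The positive and negative ends of $W$ are modeled on
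$$X=\R\times[0,1]\times\Sigma\quad\text{and}\quad X'=\R\times Y.$$

\subsection{Almost complex structures}
Over $S'$ and the collar we use $\psi_t(x)$ as the fiber coordinate, and rename it $x$. The bundle is then a product, with $R=\partial_t+X_H$ and $\omega_Y=\omega+dH\wedge dt$.

All our almost complex structures send $\partial_s$ to $R$ and restrict to positive complex structures on the fibers. So the $\omega_Y$-area of a holomorphic curve is nonnegative, and vanishes only if the curve is {\em horizontal}, that is, tangent to $\partial_s$ and $R$. On $X'$ we use $J$ over $S$ and $\mathsf j$ over $S'$.\footnote{We take $J=\mathsf j$ on a thin collar in $S$. This costs no regularity, because every nonhorizontal curve over $S$ has a positive end outside that collar.} On $W$ we use the restriction, perturbed generically in $\{s>0,\ x\in\Int\NN\}$ so as to be $s$-invariant for $s\geq3$. This also fixes the structure on $X$.

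A {\em curve} is a finite energy holomorphic multisection of degree $d$ with no component in a fiber. In $X$ and $W$ it must use each component of the Lagrangian exactly once, so its components are simple.

Let $\varphi_s$ be the upward gradient flow of $H$. The {\em leaves}
$$\Lambda_p=\{(s,t,\varphi_s(p))\},\qquad p\in S',$$
are the fibers of $\Pi(s,t,x)=\varphi_{-s}(x)$. They are holomorphic in $X'$. In $W$, the leaf $\Lambda_p$ is holomorphic and disjoint from $L$ if $p\notin\NN$, because then $\varphi_s(p)\notin\NN$ for $s\geq0$. The same is true if $p\in\partial S-\ba$, because then $\Lambda_p$ is horizontal.

\subsection{Positivity of intersections}
Let $n_j(u)$ be the algebraic intersection number of $u$ with the section $\{x=p\}$, for $p\neq z_j$ close to $z_j$, and put $\bn=(n_0,\dots,n_k)$. These numbers add under concatenation. They do not change as $p$ moves in the complement of the projected boundary and asymptotic limits of $u$. Hence:
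\begin{itemize}
\item in $X$ they are the usual multiplicities, and are nonnegative;
\item in $X'$ they are all equal;
\item in $W$ we may compute $n_j$ at a generic point of $D_j-\NN$, and $n_0$ also at a generic point of $\partial S$.
\end{itemize}
We say that $u$ {\em misses a basepoint} if some $n_j(u)$ is zero.

For curves in $X'$ put $D_j^*=D_j$. For curves in $W$ put $D_j^*=D_j-\NN$, with $\partial S-\ba$ added when $j=0$.

\begin{lemma}\label{positivity}
Let $u$ be a component of a curve in $W$ or $X'$. Then $n_j(u)\geq0$. If $n_j(u)=0$ and $p\in D_j^*$, then $u$ either covers $\Lambda_p$ or is disjoint from it.
\end{lemma}

\begin{proof}
For a dense set of $p\in D_j^*$, the leaf $\Lambda_p$ is not the image of $u$, and its negative limit is either some $e_l$ or an orbit in $T$ which is not a limit of $u$. Deform such a leaf to $\{x=p\}$ through the sections $\varphi_{\lambda s}(p)$, $0\leq\lambda\leq1$. These avoid $L$, so intersections can be gained or lost only at infinity:
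$$\#(u\cap\Lambda_p)=n_j(u)+\ell_+-\ell_-.$$
Here $\ell_+$ (resp.\ $\ell_-$) is the total winding about $\Lambda_p$ of the positive (resp.\ negative) ends of $u$ which have the same limit as $\Lambda_p$. A common positive limit is $z_j$, whose covers have Conley--Zehnder index $1$. A common negative limit is some $e_l$, whose covers have index $-1$. The winding bounds of \cite[Section 6]{Hu} and \cite{Si}, namely at most $\lfloor CZ/2\rfloor$ at a positive end and at least $\lceil CZ/2\rceil$ at a negative end, give $\ell_+\leq0\leq\ell_-$. Therefore
$$0\leq\#(u\cap\Lambda_p)\leq n_j(u).$$
If $n_j(u)=0$, then $u$ is disjoint from a dense set of these leaves. An isolated intersection with any other leaf would persist for all nearby leaves.
\end{proof}

\begin{lemma}\label{confine}
Let $u$ be a component of a curve.
\begin{enumerate}
\item If $u\subset X'$ and $\bn(u)=0$, then $u$ lies in $\R\times N$ or covers a leaf.
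\item If $u\subset W$ and $n_j(u)=0$, then $u$ has no end at $z_j$.
\item If $u\subset W$ and $\bn(u)=0$, then either $u\subset W_+$, or $u$ is a section over $S'$ with both ends in the same component of $\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The disks $D_j$ are dense in $S'$, so $u$ has no isolated intersection with any leaf.

(2) Since $u$ has boundary on $L$, it is disjoint from $\Pi^{-1}(D_j^*)$. This set contains all points with $s\leq0$ and $x$ near $z_j$.

(3) The set $\partial S-\ba$ is dense in $\partial S$. So either $u$ is a leaf in $\R\times T$, or its interior misses $\R\times T$. Thus $u$ lies over $S$ or over $S'$. In the second case $\Pi\circ u$ takes values in $\NN$, hence in one component $\NN'$. Since the downward flow preserves each component of $\NN$, the boundary and the negative limits of $u$ lie over $\NN'$. Only one curve of $\ba$ meets $\NN'$, so $u$ has degree one.
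\end{proof}

\subsection{Energy bound}

\begin{lemma}\label{area}
If $Z\in H_2(W,L)$ and $\bn(Z)=0$, then $\int_Z\omega_Y=0$. Consequently the diagram is weakly admissible, and the $\omega_Y$-area of a curve in $W$ depends only on its ends and on $\bn$.
\end{lemma}

\begin{proof}
Map $W$ to $S'/\partial S'$ by the coordinate $x$, collapsing $W_+$ to a point. Up to homotopy, $Z$ becomes a $2$-chain with boundary on the image of $\ba$ and multiplicity $n_j(Z)=0$ in each complementary region. Hence $\partial Z=0$ in $H_1(L)$, and $Z$ comes from $H_2(W)=H_2(Y)$. In the Mayer--Vietoris sequence of $Y=N\cup(S'\times S^1)$, the image of $Z$ in $H_1(T)$ is $\pm n_0(Z)[\partial S]=0$. So $Z$ is a sum of classes from $N$ and $S'\times S^1$, and $\omega_Y$ is exact on both.

The consequences follow by applying this to periodic domains and to differences of curves. Ends on $T$ can be joined by annuli in $T$, which have zero area.
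\end{proof}

\subsection{Regularity}

\begin{lemma}\label{sections}
Let $p$ be one of $x_i'',h_j,e_j$. The constant section of $W$ at $p$ is regular of index zero. A section over $S'$ from $p$ to an orbit $p'$, with $\bn=0$, has index $\mu(p)-\mu(p')$ and area $2(H(p)-H(p'))$.
\end{lemma}

\begin{proof}
The surface $B_+$ is a disk with one interior and one boundary puncture. If we allow small exponential growth at both, the linearized operator at the constant section is a small perturbation of $\overline\partial$ with a constant real boundary condition, and has index $1$. Requiring decay imposes $\mu(p)$ conditions at the negative end. At the positive end it imposes one condition if $p$ is a minimum of $H|_{\ba}$ and none if it is a maximum, that is, $1-\mu(p)$ conditions. So the index is zero.

An element of the kernel is a decaying holomorphic section of a flat symplectic vector bundle, with parallel Lagrangian boundary condition. By Stokes' theorem it has zero area, so it is parallel and hence zero (compare \cite{Se}). This proves regularity.

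Any other section is homologous to the constant one followed by the cylinder over a path from $p$ to $p'$. This cylinder contributes the stated index and area.
\end{proof}

\begin{lemma}\label{regular}
For generic choices, the following are regular: curves in $X$, curves in $W$ which miss a basepoint, and simple components in $X'$ with $\bn=0$.
\end{lemma}

\begin{proof}
A simple nonhorizontal component is made regular by perturbing the fiberwise complex structure on an open set which it meets \cite{Hu,Li}. This handles $X$, since each nontrivial component has an end in $\Int S$ or enters $\Int\NN$.

In $X'$, Lemma~\ref{confine}(1) leaves only the nontrivial leaves to consider. They are embedded cylinders of index $1$ or $2$ with at most one hyperbolic end, so they are regular by automatic transversality \cite{We}.

In $W$, the horizontal components outside $W_+$ are those of Lemma~\ref{sections}. A component which avoids the perturbation region has no boundary on any $c_j$, so its $n_j$ are all equal, and hence zero. By Lemma~\ref{confine}(3) it lies in $W_+$, where $J$ is regular by Section I.5.
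\end{proof}

\section{The chain map $F$}

In this section we define the one new map that the proof needs and compare it with $\Phi$.

\subsection{The ECH index, compactness and gluing}
We use the following standard facts about the ECH index $I$ and the Fredholm index $\ind$.
\begin{enumerate}
\item[(F1)] $I$ depends only on the relative homology class. It adds under concatenation, and under disjoint union when no limit orbit is shared. Adding a component of $\Sigma-\ba$ or $\Sigma-\bb$ in a boundary fiber increases $I$ by $2$.
\item[(F2)] A curve in $X$ or $W$ has $\ind\leq I$. Equality forces embeddedness and the ECH partition conditions. If the curve ends at a generator, then $\ind\equiv I$ mod $2$.
\item[(F3)] A curve in $X'$ whose underlying simple components are regular has $I\geq0$. If $I=0$, it covers trivial cylinders. If $I=1$, it has one further component, which is embedded of index $1$.
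\item[(F4)] A sequence of regular curves in $W$ with the same ends, $I\leq1$ and bounded area has a subsequence which converges to a building. The building has one level in $W$, with levels in $X$ above it and in $X'$ below it. Each level is a possibly nodal curve, together with possible components in fibers.
\item[(F5)] Consider the $I=1$ curves in $W$ from a tuple $\by$ to a generator $\gamma$, and assume regularity. An $I=1$ curve in $X$ followed by an $I=0$ curve in $W$ is the limit of exactly one end of this moduli space. An $I=0$ curve in $W$ ending at $\gamma'$, followed by an $I=1$ current in $X'$, accounts for an odd number of ends if $\gamma'$ is a generator and an even number otherwise. In the second case branched covers of trivial cylinders may be inserted between the levels.
\end{enumerate}

These facts come from \cite{Li,OS} at the strip-like end and from \cite{Hu,HT} at the cylindrical end, and they are assembled for $W_+$ in Sections I.4--I.6. The proofs do not distinguish arcs from circles; see \cite{Ch} for a closed fiber with circles. A closed fiber raises two new issues, the area bound and the components in fibers. We have left both explicit in (F4) and deal with them below. The Morse--Bott torus raises none: by Lemma~\ref{confine}(1), no nontrivial component with $\bn=0$ has a positive end on $T$, just as in \cite{I}.

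\subsection{Chain complexes}
Let $A$ be the plus complex of $(\Sigma,\ba,\bb,z_0,\dots,z_k)$. It has basis $[\by,\bi]$, where $\by$ is a Heegaard Floer $d$-tuple and $\bi\in\Z_{\geq0}^{k+1}$. An $I=1$ curve $u$ in $X$ from $\by$ to $\by'$ contributes $[\by',\bi-\bn(u)]$ to $\partial[\by,\bi]$, and $U_j$ lowers $i_j$ by one. Terms with a negative entry are zero.

Let $P$ be spanned by the generators of degree $d$ in $Y$, and let $\partial_P$ count the $I=1$ currents in $X'$ with $\bn=0$. A generator is a product of a generator in $N$ and a monomial in $z_j,e_j,h_j,b_j,x_i''$. On monomials, we write $U_j$ for division by $z_j$, which is zero if $z_j$ is absent.

\begin{lemma}\label{differential}
We have
$$\partial_P=\partial_N+(h+h_1+\dots+h_k)U_0+\sum_{j=1}^k\Big(h_jU_j+(e+e_j)\frac{\partial}{\partial b_j}\Big).$$
\end{lemma}

\begin{proof}
By (F3) and Lemma~\ref{confine}(1), the nontrivial component lies in $\R\times N$ or is a leaf. In the product trivialization, leaves contribute nothing to the Chern class and self-intersection terms of $I$, and the Conley--Zehnder indices over $S'$ do not depend on the multiplicity. So the first case gives $\partial_N$. In the second case a leaf from $p$ to $p'$ gives $I=\mu(p)-\mu(p')$, whichever trivial cylinders accompany it.

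It remains to count gradient lines. There is one from $z_0$ to each of $h,h_1,\dots,h_k$. For $j\geq1$ there is one from $z_j$ to $h_j$, and one from $b_j$ to each of $e$ and $e_j$. The others come in pairs: from $z_0$ to $x_i''$ and to $b_j$, from $x_i''$ to $e$, and from $h_j$ to $e_j$.
\end{proof}

Put $h_0=h+h_1+\dots+h_k$ and define
\begin{equation}\label{Q}
Q=E\otimes\Lambda[h_0,\dots,h_k]\otimes\F[z_0,\dots,z_k],\qquad
\partial_Q=\partial_E+\sum_{j=0}^kh_j(U_E+U_j).
\end{equation}
Since $h_0+\dots+h_k=h$, Lemma~\ref{differential} and Theorem~\ref{input}(1) show that the substitution
$$e=e_j=1,\qquad b_j=x_i''=0$$
defines a chain map $\pi:P\to Q$. We write $A_j$ and $Q_j$ for the kernels of $U_j$ in $A$ and $Q$.

\subsection{The map $F$}
The subcomplex $A_0+\dots+A_k$ is spanned by the $[\by,\bi]$ with some $i_j=0$. For such a pair and a generator $\gamma$, let $\mathcal M^r(\by,\bi,\gamma)$ be the space of curves in $W$ from $\by$ to $\gamma$ with $I=r$ and $\bn=\bi$. Define
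$$F:A_0+\dots+A_k\to P,\qquad F[\by,\bi]=\sum_\gamma\#\mathcal M^0(\by,\bi,\gamma)\cdot\gamma.$$

\begin{thm}\label{chain}
$F$ is a well-defined chain map, and $\pi F(A_j)\subset Q_j$ for every $j$.
\end{thm}

\begin{proof}
Suppose that $i_j=0$ and $r\in\{0,1\}$. By Lemma~\ref{regular} and (F2), $\mathcal M^r(\by,\bi,\gamma)$ is a manifold of dimension $r$. The area is constant on it by Lemma~\ref{area}, so (F4) applies. Consider a limit building.

Every component has $n_j\geq0$, and the total is zero, so every component has $n_j=0$. Hence no component covers a whole fiber, the levels in $X'$ have $\bn=0$, and Lemma~\ref{regular} applies to each level once its fiber components are removed. By (F2) and (F3), what remains of each level has $I\geq0$.

A nonconstant fiber component must now lie over a boundary point and cover a nonempty union of components of $\Sigma-\ba$ or $\Sigma-\bb$. By (F1) it would contribute at least $2$ to the total index $r$, which is impossible. Nodes and ghost components are excluded in the same way, since they cost at least $2$ in Fredholm index. The partition conditions exclude branched covers of trivial cylinders at the bottom of the building \cite[I, Section 7]{HT}.

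A level in $X$ or $X'$ which does not cover trivial strips or cylinders has $I\geq1$. Therefore $\mathcal M^0$ is finite, and all the ends of $\mathcal M^1$ are of the two kinds in (F5). Modulo $2$, the first kind counts the coefficient of $\gamma$ in $F\partial[\by,\bi]$, and the second counts its coefficient in $\partial_PF[\by,\bi]$. There are finitely many $\gamma$, so $F$ is well defined and $F\partial=\partial_PF$.

The last assertion is Lemma~\ref{confine}(2).
\end{proof}

\subsection{Restriction to $\Phi$}

\begin{thm}\label{restriction}
The map $\pi F:\bigcap_jA_j\to\bigcap_jQ_j$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Let $\widehat{CF}$ be the hat complex of the diagram without the circles $c_j$ and $\phi(c_j)$, with basepoint $z_0$. The two bigons from $h_j$ to $e_j$ cancel. So, writing $1$ for $e_j$,
$$\bigcap_jA_j=\widehat{CF}\otimes\Lambda[h_1,\dots,h_k],\qquad
\bigcap_jQ_j=\widehat E\otimes\Lambda[h_1,\dots,h_k],$$
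with zero differential on the second factors.

Let $q:\widehat{CF}\to\widehat{CF}(S,\mathbf a,\hh(\mathbf a))$ kill the tuples containing some $x_i''$ and identify $x_i$ with $x_i'$. As in Section I.4.9, the differential of $\widehat{CF}$ counts curves over $S$ and the bigons $x_i''\mapsto x_i+x_i'$, so $q$ is a chain map. Filter by the number of coordinates in $\Int S$. On each summand of the associated graded complex, $q$ is a tensor product of an identity map with quasi-isomorphisms $\langle x_i,x_i',x_i''\rangle\to\F$. Hence $q$ is a quasi-isomorphism.

Now let $u\in\mathcal M^0(\by,0,\gamma)$. All its components have $\bn=0$ and index zero. By Lemma~\ref{confine}(3), a component outside $W_+$ is a section over $S'$ from some $p$ to some $p'$ in the same component of $\NN$. In particular $p'\neq h$. Its area is $2(H(p)-H(p'))$, as in Lemma~\ref{sections}. We claim that $H(p')\geq H(p)$.
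\begin{itemize}
\item If $p$ is $x_i$ or $x_i'$, then $H(p)=0$ and $p'$ is $e$ or $x_i''$.
\item If $p$ is a saddle, then so is $p'$ by Lemma~\ref{sections}, and all the saddles are at one level.
\item If $p=e_j$, then $p'$ is $e_j$ or $e$ by the same lemma.
\end{itemize}
This proves the claim, so the section has zero area and is constant.

Thus $u$ consists of a curve in $W_+$ and the constant sections at $\by\cap\Int S'$. If $\by$ contains $x_i''$, then so does $\gamma$, and $\pi(\gamma)=0$. Otherwise the curve in $W_+$ has degree $2g$, and $I=0$ by (F1). Conversely, every curve counted by $\Phi$ has $\bn=0$ and arises in this way. Hence $\pi F=(\widehat\Phi\circ q)\otimes\mathrm{id}$, and Theorem~\ref{input}(3) applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The rest of the argument is algebraic.

\subsection{Some algebra}

\begin{defn}
A {\em model} for an $\F[U]$-module $\HH$ is a complex $C$ of modules over $\F[U_0,\dots,U_k]$ such that:
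\begin{enumerate}
\item as a module, $C=V\otimes\F[z_0,\dots,z_k]$ for a vector space $V$, with $U_j$ acting as division by $z_j$;
\item the $U_j$ are homotopic to one another by $\F[U_0,\dots,U_k]$-linear homotopies;
\item $H(C)\cong\HH$, with each $U_j$ acting as $U$.
\end{enumerate}
For nonempty $K\subset\{0,\dots,k\}$ put $C_K=\bigcap_{j\in K}\ker U_j$. We write $C_j$ when $K=\{j\}$, and $C_{all}$ when $K=\{0,\dots,k\}$.
\end{defn}

\begin{thm}\label{MV}
Let $C$ and $C'$ be models for $\HH$ and $\HH'$, with $H(C_{all})$ finite-dimensional. Let $G:\sum_jC_j\to\sum_jC_j'$ be a chain map such that $G(C_j)\subset C_j'$ for all $j$ and $G:C_{all}\to C_{all}'$ is a quasi-isomorphism. Then $G$ is a quasi-isomorphism and $r_{k+1}(\HH)=r_{k+1}(\HH')<\infty$.
\end{thm}

\begin{proof}
For $j\notin K$ there is an exact sequence
$$0\to C_{K\cup\{j\}}\to C_K\xrightarrow{U_j}C_K\to0.$$
On $C_K$ the map $U_j$ is homotopic to $U_i=0$, for any $i\in K$. So $H(C_{K\cup\{j\}})$ surjects onto $H(C_K)$ and has twice its dimension. By iteration, $H(C_{all})$ surjects onto $H(C_K)$ and
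$$\dim H(C_K)=2^{|K|-k-1}\dim H(C_{all}).$$
The same holds for $C'$. Hence $G_*:H(C_K)\to H(C_K')$ is a surjection between spaces of the same finite dimension, and is an isomorphism.

Next we show by induction on $m$ that $G$ is a quasi-isomorphism on every sum $C_{K_1}+\dots+C_{K_m}$. Let $B$ be the sum of the first $m-1$ terms. Each $C_K$ is $V$ tensored with a span of monomials, so $B\cap C_{K_m}=\sum_{l<m}C_{K_l\cup K_m}$. The inductive step is then the five lemma, applied to
$$0\to B\cap C_{K_m}\to B\oplus C_{K_m}\to B+C_{K_m}\to0.$$
This also shows that the homology of each sum is finite-dimensional. Finally, the exact sequence
$$0\to C_0+\dots+C_k\to C\xrightarrow{U_0\cdots U_k}C\to0$$
gives $\dim H(\sum_jC_j)=r_{k+1}(\HH)$, and likewise for $C'$.
\end{proof}

\begin{lemma}\label{classify}
Let $U$ act locally nilpotently on $\HH$, with $r_1(\HH)<\infty$. Then the numbers $r_n(\HH)$ determine $\HH$ up to isomorphism.
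\end{lemma}

\begin{proof}
Since $\ker U$ is finite-dimensional, $\HH$ is an Artinian $\F[[U]]$-module. It is therefore the sum of $a$ copies of $\F[U,U^{-1}]/\F[U]$ and finitely many modules $\F[U]/U^{l_i}$. Then $r_n=an+2\sum_i\min(n,l_i)$, and the differences $r_{n+1}-r_n=a+2\#\{i:l_i>n\}$, $n\geq0$, determine $a$ and the $l_i$.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{main}}

\begin{lemma}\label{models}
$Q$ is a model for $ECH(M)$, and $A$ is a model for $HF^+(-M)$.
\end{lemma}

\begin{proof}
Let $(B,\partial)$ be a complex with a locally nilpotent chain map $U$. Its {\em stabilization} is $B\otimes\Lambda[h_j]\otimes\F[z_j]$ with differential $\partial+h_j(U+U_j)$, which is the cone of $U+U_j$ on $B\otimes\F[z_j]$. This map is onto, since it sends $\sum_{m\geq0}z_j^{a+m+1}U^mv$ to $z_j^av$. Its kernel is identified with $B$ by $v\mapsto\sum_{m\geq0}z_j^mU^mv$. So stabilization preserves the homology as an $\F[U]$-module. Moreover $\partial/\partial h_j$ is a homotopy from $U$ to $U_j$ which commutes with all the $U$-maps.

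By \eqref{Q}, the complex $Q$ is $E$ stabilized $k+1$ times. With Theorem~\ref{input}(2), this proves the first claim.

Condition (1) holds for $A$ by definition. By the standard formula for adding a basepoint, $A$ is homotopy equivalent over $\F[U_0,\dots,U_k]$ to $CF^+(-M)$ stabilized $k$ times, with $U_0=U$. See \cite[Proposition 6.5]{OS} and \cite[Section 6]{Ze}; the formula is written there for $CF^-$, and the plus version follows by tensoring with the module $\F[z_0,\dots,z_k]$. Conditions (2) and (3) are preserved by such equivalences.
\end{proof}

By Lemma~\ref{models} and Theorems~\ref{chain} and~\ref{restriction}, we may apply Theorem~\ref{MV} to $G=\pi F$. Since $k$ was arbitrary,
$$r_n(HF^+(-M))=r_n(ECH(M))<\infty\qquad\text{for all }n\geq1.$$
The map $U$ is locally nilpotent on $HF^+(-M)$ and on $ECH(M)\cong H(E)$. So Lemma~\ref{classify} gives an isomorphism of $\F[U]$-modules $f:HF^+(-M)\to ECH(M)$.

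Over a field, every linear map between the homologies of two complexes is induced by a chain map, and two chain maps which agree on homology are homotopic. Let $\Phi^+:CF^+(-M)\to ECC(M)$ be a chain map which induces $f$. It is a quasi-isomorphism, and $\Phi^+\circ U$ is homotopic to $U\circ\Phi^+$ because $fU=Uf$. This proves Theorem~\ref{main}.\qed

\begin{thebibliography}{CGH-III}

\bibitem[Ch]{Ch} G. Chen, {\em Closed-open morphisms on periodic Floer homology}, arXiv:2111.11891.

\bibitem[CGH-0]{CGH0} V. Colin, P. Ghiggini and K. Honda, {\em Embedded contact homology and open book decompositions}, with an appendix joint with Y. Yao, arXiv:1008.2734.

\bibitem[CGH-I]{I} V. Colin, P. Ghiggini and K. Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I}, Publ. Math. IH\'ES 139 (2024); numbering as in arXiv:1208.1074.

\bibitem[CGH-II]{II} V. Colin, P. Ghiggini and K. Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions II}, Publ. Math. IH\'ES 139 (2024); numbering as in arXiv:1208.1077.

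\bibitem[CGH-III]{III} V. Colin, P. Ghiggini and K. Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology III: from hat to plus}, Publ. Math. IH\'ES 139 (2024); arXiv:1208.1526.

\bibitem[CGH-E]{Exp} V. Colin, P. Ghiggini and K. Honda, {\em An exposition of the equivalence of Heegaard Floer homology and embedded contact homology}, arXiv:2004.09626.

\bibitem[Hu]{Hu} M. Hutchings, {\em An index inequality for embedded pseudoholomorphic curves in symplectizations}, J. Eur. Math. Soc. 4 (2002).

\bibitem[HS]{HS} M. Hutchings and M. Sullivan, {\em The periodic Floer homology of a Dehn twist}, Algebr. Geom. Topol. 5 (2005).

\bibitem[HT]{HT} M. Hutchings and C. H. Taubes, {\em Gluing pseudoholomorphic curves along branched covered cylinders I, II}, J. Symplectic Geom. 5 (2007) and 7 (2009).

\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, {\em HF=HM, I--V}, Geom. Topol. 24 (2020).

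\bibitem[Li]{Li} R. Lipshitz, {\em A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006); correction, 18 (2014).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, {\em Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Se]{Se} P. Seidel, {\em A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).

\bibitem[Si]{Si} R. Siefring, {\em Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[Ta]{Ta} C. H. Taubes, {\em Embedded contact homology and Seiberg--Witten Floer cohomology I--V}, Geom. Topol. 14 (2010).

\bibitem[We]{We} C. Wendl, {\em Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010).

\bibitem[Ze]{Ze} I. Zemke, {\em Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

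\end{thebibliography}

\end{document}
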